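\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dm}{\,\mathrm{d}\mu}
\newcommand{\se}{\mathsf{e}}
\newcommand{\smo}{\mathsf{p}}
\newcommand{\sce}{\mathsf{c}}
\newcommand{\ch}{\mathring{\chi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
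\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{The Hawking Energy of Spheres with Constant Mass Aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hawking energy is nonnegative on every outward expanding sphere of constant mass aspect which bounds initial data obeying the dominant energy condition. It vanishes only for cuts of light cones in Minkowski space. No stability, smallness or symmetry is assumed.

If both mass aspects are constant, the Hawking energy is also monotone in all outward space like and null directions. We show that such spheres uniquely foliate an asymptotically flat space time of positive mass near spatial infinity, for every decay rate above $1/2$, and that their Hawking energy increases to the ADM rest mass. Small spheres of this kind concentrate at the critical points of the energy density in the rest frame of the matter. They reproduce both small sphere limits of Horowitz and Schmidt, so the discrepancy found by A. Friedrich for area constrained critical surfaces does not occur.
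\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the choice of the surfaces on which the Hawking energy \cite{Ha} should be evaluated. On arbitrary surfaces this energy takes both signs, even in Minkowski space. We single out a class of spheres, defined by an elliptic system, on which it is nonnegative, rigid and monotone, and has the expected limits on small and on large scales.

Let $(N^4,h)$ be a smooth, oriented and time oriented Lorentz manifold with Einstein tensor $G$. The \emph{dominant energy condition} requires $G(X,Y)\geq 0$ for all future causal vectors $X,Y$. A space like hypersurface $(M,g)$ with future unit normal $n$ has the second fundamental form $K(X,Y)=h(\nabla_Xn,Y)$, and
\begin{equation}\label{eq_constraints}
2G(n,n)=\Sc+(\tr K)^2-|K|^2,\qquad G(n,\cdot)|_{TM}=\Div K-d\tr K .
\end{equation}

Let $\Sigma\subset N$ be a space like sphere with metric $\gamma$, Gauss curvature $\kappa$ and area $|\Sigma|=4\pi R^2$. Choose an orthonormal frame $(n,\nu)$ of its normal bundle, with $n$ future and $\nu$ outward pointing, and set
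\[ \ell_\pm:=\nu\pm n,\quad \chi_\pm(X,Y):=h(\nabla_X\ell_\pm,Y),\quad \theta_\pm:=\tr_\Sigma\chi_\pm,\quad \zeta(X):=h(\nabla_Xn,\nu). \]
The trace free part of $\chi_\pm$ is $\ch_\pm$. If $\Sigma\subset M$ has second fundamental form $A$ and mean curvature $H$, and $P=\tr_\Sigma K$, then $\theta_\pm=H\pm P$ and $\zeta=K(\cdot,\nu)$. The mean curvature vector satisfies $|\vec H|^2=\theta_+\theta_-$, and the Hawking energy is
\[ \EE[\Sigma]=\frac R2\left(1-\frac1{16\pi}\int_\Sigma\theta_+\theta_-\dm\right). \]

\begin{definition}
If $\theta_+>0$, respectively $\theta_->0$, we define
\[ \tau_\pm:=d\log\theta_\pm\mp\zeta,\qquad \rho_\pm:=\kappa-\frac14\theta_+\theta_--\Div_\Sigma\tau_\pm \]
and call $\rho_\pm$ the \emph{mass aspects} of $\Sigma$. The sphere $\Sigma$ is \emph{balanced} if $\theta_+$ and $\theta_-$ are positive and both mass aspects are constant.
\end{definition}

The functions $\rho_\pm$ are the flux functions of H. Roesch \cite{Ro}, a frame independent version of the mass aspect of D. Christodoulou. By the Gauss-Bonnet theorem both have the mean value
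\begin{equation}\label{eq_mean}
\bar\rho=2R^{-3}\,\EE[\Sigma].
\end{equation}
The equation $\rho_+=\rho_-$ says that $\Sigma$ is time flat in the sense of H. Bray and J. Jauregui \cite{BJ}. Thus a sphere is balanced if it is time flat and $\kappa-\frac14|\vec H|^2-\Delta\log|\vec H|$ is constant. The untrapped orbits of a spherically symmetric space time are examples.

In Section \ref{section_positivity} we prove a positive energy theorem, for which one mass aspect suffices. We call a boundary component of a compact hypersurface $\Omega$ \emph{trapped} if, with $\nu$ pointing out of $\Omega$, either $\theta_+\geq0$ on all of it or $\theta_-\geq 0$ on all of it. For an inner boundary this is the usual notion of weak past or future trapping, and it includes apparent horizons.

\begin{theorem}\label{thm_positivity}
Let $\Omega\subset N$ be a compact, connected, space like hypersurface along which the dominant energy condition holds. Let $\Sigma$ be a spherical component of $\partial\Omega$ with $\theta_+>0$, and suppose that the other components, if any, are trapped. Then
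\[ \max_\Sigma\rho_+\geq0 . \]
Equality holds if and only if $\partial\Omega=\Sigma$ and $(\Omega,g,K)$ embeds in Minkowski space such that $\Sigma$ is a cut of a future light cone.

In particular, if $\rho_+$ is constant, then $\EE[\Sigma]\geq0$, with the same case of equality. If $\Sigma$ is balanced and $\EE[\Sigma]=0$, then its image is a round sphere in a hyperplane.
\end{theorem}

The earlier positivity results rest on a variational sign condition. In time symmetry, D. Christodoulou and S.-T. Yau \cite{CY} treat stable spheres of constant mean curvature, and T. Lamm, J. Metzger and F. Schulze \cite{LMS} treat area constrained Willmore spheres with nonnegative Lagrange multiplier. Extensions to space times, again under a stability assumption or a sign condition involving the multiplier, are due to A. Pe\~nuela Diaz \cite{PD2,PD4,PD5} and M. Wolff \cite{Wo}. Theorem \ref{thm_positivity} has no such hypothesis, since the sign comes from the enclosed region.

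On a balanced sphere the first variation of $\EE$ is nonnegative in every outward space like or null direction (Corollary \ref{cor_monotone}). In Section \ref{section_foliation} we show that balanced spheres fill out a four dimensional region. Let $\eta$ be the metric of $\R^{1,3}$. We say that $N$ has an \emph{asymptotically flat end at rest with mass $m$} if it contains a coordinate region $\{|t|<\Theta|x|,\ |x|>r_0\}$, $0<\Theta<1$, on which
\begin{equation}\label{eq_AF}
|\partial^j(h-\eta)|\leq C|x|^{-\frac12-\epsilon-j}\quad(0\leq j\leq7),\qquad |G|\leq C|x|^{-3-\epsilon}
\end{equation}
for some $\epsilon\in(0,\frac12]$, and if the ADM energy-momentum of $\{t=0\}$ is $(m,0)$. The last condition fixes the frame. By the boost theorem \cite{CO}, developments of sufficiently regular, asymptotically flat vacuum data with time like energy-momentum have such an end.

\begin{theorem}\label{thm_foliation}
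Let $N$ have an asymptotically flat end at rest with mass $m>0$, and let $0<\vartheta<\Theta$. Then there are $r_1$ and a smooth family of balanced spheres $\Sigma_{t,r}$, $r\geq r_1$, $|t|\leq\vartheta r$, with the following properties.
\begin{enumerate}
\item The $\Sigma_{t,r}$ form a foliation. They are the images of the coordinate spheres $\{t\}\times\{|x|=r\}$ under an embedding $\Psi$ with $|\Psi-\id|+|x|\,|d\Psi-\id|\leq C|x|^{1-\epsilon}$.
\item We have $|\EE[\Sigma_{t,r}]-m|\leq Cr^{-\epsilon}$. If the dominant energy condition holds, then
\[ 0<\EE[\Sigma_{t,r}]\leq\EE[\Sigma_{t',r'}]\leq m\qquad\text{whenever }|t'-t|\leq\vartheta(r'-r). \]
\item Let $\Sigma_j$ be balanced spheres and $s_j\to\infty$. Suppose that $s_j^{-1}\Sigma_j$ converges in $C^5$ to a round sphere of $\R^{1,3}$, with any center and any boost, which lies in $\{|t|<\vartheta|x|\}$ and encloses the time axis. Then $\Sigma_j$ is a leaf for large $j$.
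\end{enumerate}
\end{theorem}

Near spatial infinity the leaves thus take the role of the orbits of spherical symmetry, and $\EE$ that of the Misner-Sharp mass. The known foliations by critical surfaces of the Hawking energy lie in a single slice and need Schwarzschild asymptotics \cite{LMS,EK,PD3}. For $K\neq0$, monotonicity along them is known under an additional integral condition \cite{PD3,PD5}. The foliations of constant mean curvature \cite{HY,Ne} and of constant space time mean curvature \cite{CS} exist for the decay rates in \eqref{eq_AF}, but they also lie in a slice, and we know of no monotonicity theorem for the latter.

In Section \ref{section_concentration} we turn to small spheres. For a future unit vector $u\in T_pN$ let
\[ \ZZ(u):=\Big(G(u,\cdot)\big|_{u^\perp},\ (\nabla_{\cdot}\,G)(u,u)\big|_{u^\perp}\Big). \]
Let $M$ be any space like hypersurface with normal $u$ at $p$. By \eqref{eq_constraints}, $\ZZ(u)=0$ means that
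\[ \Div K-d\tr K=0\qquad\text{and}\qquad\nabla^M\big(\Sc+(\tr K)^2-|K|^2\big)=0\qquad\text{at }p. \]
We say that spheres \emph{concentrate at $u$} if they shrink to $p$ and, after rescaling, approach a round sphere in $u^\perp$; see Definition \ref{def_concentration}.

\begin{theorem}\label{thm_small}
Let $N$ obey the dominant energy condition.
\begin{enumerate}
\item If balanced spheres $\Sigma_j$ of area $4\pi R_j^2$ concentrate at $u\in T_pN$, then $\ZZ(u)=0$ and
\[ R_j^{-3}\,\EE[\Sigma_j]\to\frac1{12}\big(\Sc_p+(\tr K_p)^2-|K_p|^2\big). \]
\item If, in addition, $G$ vanishes near $p$, then
\[ R_j^{-5}\,\EE[\Sigma_j]\to\frac1{90}\big(|\mathbf E|^2+|\mathbf B|^2\big), \]
where $\mathbf E$ and $\mathbf B$ are the electric and magnetic parts of the Weyl tensor with respect to $u$.
\item Conversely, if $\ZZ$ vanishes transversally at $u$, then there is a smooth family of balanced spheres $\Sigma_r$, $0<r<\delta$, which concentrates at $u$ as $r\to0$. Along it $\EE$ is nondecreasing.
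\end{enumerate}
\end{theorem}

Our starting point was the work of A. Friedrich \cite{Fr}, see also \cite{PD1}. For area constrained critical surfaces of $\EE$ in a slice, he found that the concentration points and the expansion are governed by $\Sc+\frac35(\tr K)^2+\frac15|K|^2$. He observed that this conflicts with the expected role of the energy density, and with the expansion along light cones of G. Horowitz and B. Schmidt \cite{HS}. For balanced spheres the energy density governs both, and the two limits in Theorem \ref{thm_small} are those of \cite{HS}.

Balanced spheres in general do not lie in a slice chosen in advance, and they need not be critical for $\EE$. We prove $\EE\leq m$ only for the leaves of Theorem \ref{thm_foliation}. The question of \cite{BJ,BJM} about such a bound for general time flat spheres is not settled here.

\section{Monotonicity and Positivity}\label{section_positivity}

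\subsection{The Variation of the Hawking Energy}
The following formula is known in equivalent forms, see \cite{BHMS,BJM,Ro}. In \cite{BHMS} the term without a sign is removed by conditions on the velocity. We remove it by a condition on the surface.

\begin{lemma}\label{lemma_variation}
Let $\Sigma$ be a sphere with $\theta_\pm>0$. Under a variation with normal velocity $q_+\ell_++q_-\ell_-$ we have
\begin{equation}\label{eq_variation}
\delta\EE=\frac R{32\pi}\sum_\pm\int_\Sigma q_\pm\theta_\pm\big(2(\bar\rho-\rho_\pm)+\mathfrak f_\pm\big)\dm,
\end{equation}
where
\[ \mathfrak f_\pm:=2|\tau_\pm|^2+\frac{\theta_\mp}{\theta_\pm}\big(|\ch_\pm|^2+G(\ell_\pm,\ell_\pm)\big)-G(\ell_+,\ell_-). \]
\end{lemma}

\begin{proof}
By linearity and time reversal it suffices to consider $q\ell_+$. Transport the normal frame in parallel along the variation. The standard formulas, see \cite{AMS} or \cite[Section 2.2]{PD5}, read $\delta(\mathrm d\mu)=q\theta_+\dm$ and
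\begin{align*}
\delta\theta_+&=-q\big(\tfrac12\theta_+^2+|\ch_+|^2+G(\ell_+,\ell_+)\big),\\
\delta\theta_-&=-2\big(\Delta q+2\langle\zeta,dq\rangle+(\Div\zeta+|\zeta|^2)q\big)+q\big(2\kappa-\theta_+\theta_-+G(\ell_+,\ell_-)\big).
\end{align*}
Integration by parts gives
\[ \int_\Sigma\theta_+\big(\Delta q+2\langle\zeta,dq\rangle+(\Div\zeta+|\zeta|^2)q\big)\dm=\int_\Sigma q\theta_+\big(\Div\tau_++|\tau_+|^2\big)\dm . \]
Hence $\delta\int\theta_+\theta_-\dm=\int q\theta_+(2\rho_+-\mathfrak f_+)\dm$. We insert this in
\[ \delta\EE=\frac R{32\pi}\Big(2\bar\rho\,\delta|\Sigma|-\delta\int_\Sigma\theta_+\theta_-\dm\Big).\qedhere \]
\end{proof}

Since $\ell_+$ is future and $\ell_-$ is past pointing, the dominant energy condition implies $\mathfrak f_\pm\geq0$.

\begin{corollary}\label{cor_monotone}
If $\Sigma$ is balanced and the dominant energy condition holds, then $\delta\EE\geq0$ for all $q_+,q_-\geq0$.
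\end{corollary}

\subsection{The Boundary Term in Witten's Identity}
Let $\Omega$ and $\Sigma$ be as in Theorem \ref{thm_positivity}. We use E. Witten's method \cite{Wi} and prescribe one spinor component on the boundary, as in \cite{GHHP} and in the positivity proof of A. Dougan and L. Mason \cite{DM}. The new step is the choice of this component in Lemma \ref{lemma_twistor}, which turns the boundary term into a weighted integral of $\rho_+$.

The oriented three manifold $\Omega$ is spin. Let $\Sp$ be its spinor bundle, of complex rank two. We write Clifford multiplication in terms of Hermitian endomorphisms $\sigma(X)$, so that the $\sigma_i=\sigma(e_i)$ are the Pauli matrices in an oriented orthonormal frame. Set
\[ D_X\psi:=\nabla_X\psi+\tfrac12\sigma(KX)\psi,\qquad\mathcal D\psi:=\sigma_iD_i\psi=\sigma_i\nabla_i\psi+\tfrac12(\tr K)\psi . \]
The vector $V_\psi:=|\psi|^2n+\langle\psi,\sigma_i\psi\rangle e_i$ is future null or zero. The Lichnerowicz formula and \eqref{eq_constraints} give Witten's identity
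\begin{equation}\label{eq_witten}
\int_\Omega|D\psi|^2-|\mathcal D\psi|^2+\tfrac12G(n,V_\psi)=-\int_{\partial\Omega}\re\langle\psi,\sigma(\nu)\sigma_aD_a\psi\rangle\dm ,
\end{equation}
where $a=1,2$ labels the tangential directions.

On $\partial\Omega$ split $\Sp=\Sp_+\oplus\Sp_-$ into the $\pm1$ eigenbundles of $\sigma(\nu)$. They are preserved by the intrinsic spin connection $\nabla^\Sigma_X=\nabla_X+\frac12\sigma(\nu)\sigma(AX)$. For tangential $X$ we get
\begin{equation}\label{eq_components}
(D_X\psi)_\mp=\nabla_X^\Sigma\psi_\mp\mp\tfrac12\zeta(X)\psi_\mp\pm\tfrac12\sigma(\chi_\pm X)\psi_\pm .
\end{equation}
Define $T:\Gamma(\Sp_-)\to\Gamma(\Sp_+)$ by $Tb:=-\sigma_a(\nabla_a^\Sigma b-\frac12\zeta_ab)$. Its formal adjoint is $\sigma_a(\nabla^\Sigma_a+\frac12\zeta_a)$. Therefore the right hand side of \eqref{eq_witten} equals
\begin{equation}\label{eq_boundary}
\int_{\partial\Omega}2\re\langle\psi_+,T\psi_-\rangle-\tfrac12\theta_+|\psi_+|^2-\tfrac12\theta_-|\psi_-|^2\dm .
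\end{equation}
On each trapped component we impose one of two conditions: $\psi_-=0$ if $\theta_+\geq0$ there, and $\psi_+=0$ otherwise. The contribution of these components to \eqref{eq_boundary} is then nonpositive.

\begin{lemma}\label{lemma_bvp}
For every smooth section $b$ of $\Sp_-$ over $\Sigma$ there is a unique smooth $\psi$ with $\mathcal D\psi=0$ and $\psi_-=b$ on $\Sigma$ which obeys these conditions on $\partial\Omega\setminus\Sigma$. It satisfies
\begin{equation}\label{eq_DM}
\int_\Omega|D\psi|^2+\tfrac12G(n,V_\psi)\leq\int_\Sigma\frac2{\theta_+}|Tb|^2-\frac12\theta_-|b|^2\dm .
\end{equation}
\end{lemma}

\begin{proof}
The boundary conditions are elliptic, because $\sigma(\nu)$ anticommutes with the symbol of the boundary operator. So the problem is Fredholm, with smooth solutions for smooth data \cite{BB}. If $b=0$, then \eqref{eq_witten} and \eqref{eq_boundary} give $D\psi=0$ in $\Omega$ and $\psi=0$ on $\Sigma$, hence $\psi=0$.

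The adjoint problem is that for $\mathcal D^*=-\sigma_i\nabla_i+\frac12\tr K$, with $\Sp_+$ and $\Sp_-$ exchanged in the boundary conditions. The quaternionic structure of $\Sp$ is parallel and anticommutes with every $\sigma(X)$. Thus it maps the kernel of the adjoint problem onto the kernel of the original one, which is trivial. This proves existence. Completing the square in $\psi_+$ in \eqref{eq_boundary} gives \eqref{eq_DM}.
\end{proof}

For a one form $\xi$ on $\Sigma$ with values in $\Sp_-$, and an oriented frame $(e_1,e_2,\nu)$, write
\[ \xi':=\xi(e_1)-i\xi(e_2),\qquad\xi'':=\xi(e_1)+i\xi(e_2). \]
The norms of $\xi'$ and $\xi''$ do not depend on the frame. We have $|\xi'|^2+|\xi''|^2=2|\xi|^2$ and $|\sigma_a\xi(e_a)|=|\xi'|$.

\begin{lemma}\label{lemma_twistor}
The sections $\beta$ of $\Sp_-$ over $\Sigma$ with
\begin{equation}\label{eq_twistor}
(\nabla^\Sigma\beta-\tfrac12\tau_+\beta)''=0
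\end{equation}
form a space of complex dimension two. For each of them $b:=\theta_+^{1/2}\beta$ satisfies
\[ \int_\Sigma\frac2{\theta_+}|Tb|^2-\frac12\theta_-|b|^2\dm=2\int_\Sigma\rho_+|\beta|^2\dm . \]
\end{lemma}

\begin{proof}
The equation $(\nabla^\Sigma\beta_0)''=0$ is the twistor equation for one chirality. It is the Cauchy-Riemann equation on a line bundle of degree one and has a two dimensional space of solutions. On the unit sphere of $\R^3$ these are the $\Sp_-$ parts of the constant spinors. Since $\Sigma$ is a sphere, the Hodge decomposition of $\tau_+$ provides a complex function $w$ with $\tau_+''=(dw)''$. The solutions of \eqref{eq_twistor} are the sections $e^{w/2}\beta_0$.

The Lichnerowicz formula on $\Sigma$ reads $\int|(\nabla^\Sigma\beta)'|^2=\int|\nabla^\Sigma\beta|^2+\frac12\kappa|\beta|^2$. Equivalently,
\[ \int_\Sigma|(\nabla^\Sigma\beta)'|^2-|(\nabla^\Sigma\beta)''|^2\dm=\int_\Sigma\kappa|\beta|^2\dm . \]
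As $\tau_+$ is real, we have $|(\tau_+\beta)'|=|(\tau_+\beta)''|$, and so
\[ |(\nabla^\Sigma\beta+\tfrac12\tau_+\beta)'|^2-|(\nabla^\Sigma\beta-\tfrac12\tau_+\beta)''|^2=|(\nabla^\Sigma\beta)'|^2-|(\nabla^\Sigma\beta)''|^2+\langle\tau_+,d|\beta|^2\rangle . \]
Moreover, the definition of $\tau_+$ gives
\begin{equation}\label{eq_gauge}
\nabla^\Sigma b-\tfrac12\zeta b=\theta_+^{1/2}\big(\nabla^\Sigma\beta+\tfrac12\tau_+\beta\big).
\end{equation}
For a solution of \eqref{eq_twistor} these identities yield $\int\theta_+^{-1}|Tb|^2\dm=\int(\kappa-\Div\tau_+)|\beta|^2\dm$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm_positivity}}
Let $\beta$ solve \eqref{eq_twistor} and let $\psi$ be the spinor of Lemma \ref{lemma_bvp} for $b=\theta_+^{1/2}\beta$. The two lemmas give
\[ 0\leq\int_\Omega|D\psi|^2+\tfrac12G(n,V_\psi)\leq2\int_\Sigma\rho_+|\beta|^2\dm . \]
Hence $\max\rho_+\geq0$. If $\rho_+$ is constant, then $\EE[\Sigma]\geq0$ by \eqref{eq_mean}.

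Suppose that $\max\rho_+=0$. Then the spinors $\psi$ form a two dimensional space of $D$-parallel sections, so they span every fiber of $\Sp$. This is incompatible with the boundary condition on a trapped component. Therefore $\partial\Omega=\Sigma$.

On $\Sigma$, equations \eqref{eq_components}, \eqref{eq_twistor} and \eqref{eq_gauge} give $(\tau_+\psi_-)''=-\frac12(\sigma(\chi_+\,\cdot)\psi_+)''$. The trace of $\chi_+$ drops out, since $\sigma_1+i\sigma_2$ annihilates $\Sp_+$. Taking norms we obtain
\[ \sqrt2\,|\tau_+|\,|\psi_-|=|\ch_+|\,|\psi_+| . \]
At any given point $\psi$ is arbitrary. Thus $\tau_+=0$ and $\ch_+=0$.

The equation $D\psi=0$ implies that $V_\psi$ is parallel along $\Omega$ for the connection of $N$. These fields span $TN|_\Omega$, so we get a parallel isometry $TN|_\Omega\cong\Omega\times\R^{1,3}$. The connection is torsion free, hence the inclusion $T\Omega\to\R^{1,3}$ is a closed one form. Its local primitives $y$ are isometric immersions with second fundamental form $K$. There is a primitive near the simply connected surface $\Sigma$, and for tangential $X$
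\[ \nabla_X\frac{2\ell_+}{\theta_+}=X+\frac2{\theta_+}\big(\ch_+X-\tau_+(X)\ell_+\big)=X . \]
After a translation, $y=2\ell_+/\theta_+$ on $\Sigma$. So $y$ maps $\Sigma$ into the future light cone, transversally to the generators. The induced map to the sphere of generators is a covering, hence a diffeomorphism. Thus $y(\Sigma)$ is a cut, and it projects to a star shaped sphere $\Sigma'\subset\R^3$.

The spatial part of $dy$ defines a flat metric on $\Omega$. Let $e$ be the outer unit normal of $\R\times\Sigma'$. Both $e$ and $\nu$ are space like normals of $y(\Sigma)$ with positive product with $\ell_+$, so $\eta(e,\nu)>0$. We can therefore glue the exterior of $\Sigma'$ to $\Omega$. The result is a complete flat manifold with a Euclidean end, which is $\R^3$ by the Bishop-Gromov theorem. Hence $\Omega$ is the ball bounded by $\Sigma'$, and $y$ embeds it as a graph.

Conversely, a cut of a future light cone has $\tau_+=0$ and $\ch_+=0$, and the Gauss equation gives $\rho_+=0$. Finally, let $\Sigma$ be balanced with $\EE[\Sigma]=0$. The time reversed argument gives $\tau_-=0$ and $\ch_-=0$. So $y(\Sigma)$ is the intersection of a future and a past light cone, which is a round sphere. \qed

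\section{Nearly Round Balanced Spheres}\label{section_reduction}

Theorems \ref{thm_foliation} and \ref{thm_small} both follow from a Lyapunov-Schmidt reduction at the unit sphere of Minkowski space, in the tradition of R. Ye \cite{Ye}. Spheres in space time subject to different elliptic conditions were constructed by S. Klainerman and J. Szeftel \cite{KS}. In our case the equations which should fix the center of the sphere vanish to first order in the metric. We overcome this with the Kazdan-Warner identity.

Let $S$ be the unit sphere in $\{t=0\}\subset\R^{1,3}$, with points $\omega=(\omega_1,\omega_2,\omega_3)$, and let $\NN$ be a compact tubular neighborhood of $S$. Fix $\alpha\in(0,1)$. We consider metrics $\eta+k$ with $\|k\|:=\|k\|_{C^6(\NN)}$ small, and surfaces
\[ S_f:=\big\{\big(f^0(\omega),(1+f^1(\omega))\,\omega\big)\ \big|\ \omega\in S\big\} \]
with $f=(f^0,f^1)$ small in $C^{4,\alpha}(S,\R^2)$. We identify $S_f$ with $S$. Let $\Pi$ be the $L^2(S)$ projection onto the orthogonal complement of $\{1,\omega_1,\omega_2,\omega_3\}$.

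\begin{lemma}\label{lemma_IFT}
For small $k$ there is a unique small $f=f[k]$ with $\Pi f=f$ such that $\Pi\rho_\pm=0$ on $\Sigma[k]:=S_f$. The map $k\mapsto f[k]$ is $C^2$ and $f[0]=0$. If $k$ is smooth and depends smoothly on parameters, then the same holds for $f[k]$.
\end{lemma}

\begin{proof}
The functions $\rho_\pm$ contain four derivatives of $f$ and three of $k$, so $(k,f)\mapsto\rho_\pm\in C^{0,\alpha}$ is $C^2$. We linearize in $f$ at $(0,0)$. To first order $n=\partial_t+\nabla f^0$ and $\nu=\omega-\nabla f^1$, whence
\begin{equation}\label{eq_lin}
\delta\theta_\pm=-(\Delta+2)f^1\pm\Delta f^0,\qquad\delta\zeta=-df^0 .
\end{equation}
By the Gauss equation $\kappa-\frac14\theta_+\theta_-=-\frac12\langle\ch_+,\ch_-\rangle$ is of second order. Therefore
\begin{equation}\label{eq_lin_rho}
\delta\rho_\pm=\tfrac12\Delta(\Delta+2)(f^1\mp f^0).
\end{equation}
This operator is elliptic, and it is an isomorphism between the ranges of $\Pi$ in $C^{4,\alpha}$ and in $C^{0,\alpha}$. The implicit function theorem and elliptic regularity give the claims.
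\end{proof}

We need the conformal Killing fields of $\Sigma[k]$. On the round sphere the conformal Killing operator is surjective, because there are no nonzero trace free, divergence free symmetric tensors. So for $\gamma$ close to the round metric in $C^{3,\alpha}$ there is a unique conformal Killing field $X_i$ such that $X_i-\nabla\omega_i$ is $L^2(S)$ orthogonal to the round conformal Killing fields, and it depends smoothly on $\gamma$. Here $\nabla\omega_i$ is the round gradient. On $\Sigma[k]$ we define
\[ \se[k]:=\EE[\Sigma[k]],\quad\smo_i[k]:=-\frac1{16\pi}\int\omega_i(\rho_+-\rho_-)\dm,\quad\sce_i[k]:=-\frac1{8\pi}\int X_i(\log|\vec H|)\dm . \]
The map $F:=(\se,\smo,\sce)$ is $C^2$ near $k=0$, and $F[0]=0$.

\begin{prop}\label{prop_KW}
Let $k$ be smooth and small. Then $\osc\rho_\pm\leq C(|\smo|+|\sce|)$ on $\Sigma[k]$. In particular, $\Sigma[k]$ is balanced if $\smo=\sce=0$. Conversely, if $\Sigma[k]$ is balanced, then $\smo=0$ and $\se\,\sce=0$.
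\end{prop}

\begin{proof}
Both $\rho_+$ and $\rho_-$ are linear combinations of $1$ and the $\omega_i$. Their difference has integral zero, so $\sup|\rho_+-\rho_-|\leq C|\smo|$.

Write $\rho:=\frac12(\rho_++\rho_-)=a_0+a_j\omega_j$. Since $\rho=\kappa-\frac14|\vec H|^2-\Delta\log|\vec H|$, the metric $\tilde\gamma:=|\vec H|^2\gamma$ has the Gauss curvature
\[ \tilde\kappa=\tfrac14+|\vec H|^{-2}\rho . \]
The Kazdan-Warner identity \cite{KW,BE} states that $\int X(\tilde\kappa)\dm_{\tilde\gamma}=0$ for every conformal Killing field $X$. Thus $\int X_i(\rho)-2\rho X_i(\log|\vec H|)\dm=0$, that is,
\begin{equation}\label{eq_KW}
a_j\int X_i(\omega_j)-2\omega_jX_i(\log|\vec H|)\dm=-16\pi a_0\,\sce_i .
\end{equation}
The matrix on the left is close to $\frac{8\pi}3\delta_{ij}$. Hence $|a_j|\leq C|\sce|$ for $j=1,2,3$, which proves the estimate.

If $\Sigma[k]$ is balanced, then $\rho_+=\rho_-=a_0=2R^{-3}\se$ by \eqref{eq_mean}. So $\smo=0$, and \eqref{eq_KW} gives $\se\,\sce=0$.
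\end{proof}

Next we identify $F$ to first order. Let $Q_\xi(k,S)$ be the linearized charge associated with a Killing field $\xi$ of $\R^{1,3}$, see Appendix \ref{appendix_charges}. We denote the boosts by $b_i:=x^i\partial_t+t\partial_i$.

\begin{prop}\label{prop_charges}
We have
\[ F[k]=\big(Q_{\partial_t}(k,S),\,Q_{\partial_i}(k,S),\,Q_{b_i}(k,S)\big)+\mathcal R[k], \]
where $|\mathcal R[k]|\leq C\|k\|^2$ and $\|d\mathcal R[k]\|\leq C\|k\|$.
\end{prop}

\begin{proof}
Since $F$ is $C^2$, it suffices to compute $dF[0]$. By \eqref{eq_lin} and \eqref{eq_lin_rho}, a displacement with $\Pi f=f$ changes none of $\se,\smo,\sce$ to first order. So we may keep $S$ fixed and use the frame adapted to $\{t=0\}$. A dot denotes the linearization in $k$. From $\rho_+-\rho_-=2\Div\zeta-\Delta\log(\theta_+/\theta_-)$ and $\Delta\omega_i=-2\omega_i$ we obtain
\begin{align*}
16\pi\dot\se&=-\int_S2\dot H+\tr_Sk\dm,\\
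8\pi\dot\smo_i&=\int_S\dot K(\nabla\omega_i,\nu)-\omega_i\tr_S\dot K\dm,\\
8\pi\dot\sce_i&=-\int_S\omega_i\dot H\dm .
\end{align*}
We compare with \eqref{eq_charge}, using $\partial_i=\nabla\omega_i+\omega_i\nu$. For $\xi=\partial_i$ this gives $Q_\xi=\dot\smo_i$ at once.

For the other charges let $k$ stand for the spatial part, and let $Z$ be the tangential part of $k(\nu,\cdot)$. The first variation of the mean curvature with respect to the metric is
\[ 2\dot H=(d\tr k-\Div k)(\nu)-\Div_SZ-\tr_Sk . \]
It yields $Q_{\partial_t}=\dot\se$ and
\[ 16\pi Q_{b_i}=\int_S-2\omega_i\dot H+Z(\nabla\omega_i)-\omega_i\tr_Sk-k(\partial_i,\nu)+\omega_i\tr k\dm . \]
The last four terms cancel, since $k(\partial_i,\nu)=Z(\nabla\omega_i)+\omega_ik(\nu,\nu)$. Hence $Q_{b_i}=\dot\sce_i$.
\end{proof}

Finally, we show that the normalization $\Pi f=f$ is no restriction. For $\lambda=(z,r,v)$ with $z\in\R^{1,3}$, $r>0$ and $v\in\R^3$, $|v|<1$, set
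\[ \Phi_\lambda(y):=z+r\Lambda_vy, \]
where $\Lambda_v$ is the boost with velocity $v$. The surfaces $\Phi_\lambda(S)$ are the round spheres of $\R^{1,3}$.

\begin{lemma}\label{lemma_modulation}
Let $\Sigma_j\to S$ in $C^5$. Then there are $\lambda_j\to\lambda_0:=(0,1,0)$ such that, for large $j$, $\Sigma_j=\Phi_{\lambda_j}(S_{f_j})$ with $\Pi f_j=f_j$ and $f_j\to0$ in $C^5$. This remains true if $\Phi_\lambda$ is replaced by maps $\Phi^j_\lambda$ which converge to $\Phi_\lambda$, smoothly in $(\lambda,y)$.
\end{lemma}

\begin{proof}
For $\lambda$ near $\lambda_0$ write $\Sigma_j=\Phi^j_\lambda(S_{f_{j,\lambda}})$ and $S=\Phi_\lambda(S_{f_\lambda})$. The continuous maps $\lambda\mapsto(1-\Pi)f_{j,\lambda}\in\R^8$ converge uniformly to $\lambda\mapsto(1-\Pi)f_\lambda$. To first order,
\[ f_\lambda=-\big(z^0+v_i\omega_i,\ r-1+z^i\omega_i\big). \]
So the limit map has a nondegenerate zero at $\lambda_0$, and a degree argument provides zeros $\lambda_j\to\lambda_0$.
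\end{proof}

\section{The Foliation near Spatial Infinity}\label{section_foliation}

In this section $N$ is as in Theorem \ref{thm_foliation} and $k:=h-\eta$. We write $\lambda=(rw,r,v)$ with $w=(w^0,\vec w)$. The pair $(w,v)$ ranges over a compact set for which the spheres $w+\Lambda_vS$ lie in $\{|t|<\Theta|x|\}$ and enclose the time axis. If $\NN$ is thin enough and $r$ is large, then
\[ k_\lambda:=r^{-2}\Phi_\lambda^*h-\eta \]
is defined on $\NN$. We write $O_1(r^{-s})$ for a quantity which is $O(r^{-s})$ together with its first derivatives in $(w,v,\log r)$. By \eqref{eq_AF} we have $k_\lambda=O_1(r^{-1/2-\epsilon})$ in $C^6(\NN)$.

\begin{lemma}\label{lemma_large}
Let $u=\Lambda_v\partial_t$ and $e_i=\Lambda_v\partial_i$. Then
\[ r\,F[k_\lambda]=\frac m{\sqrt{1-|v|^2}}\,\Big(1,\ v_i,\ \eta(w,u)v_i-\eta(w,e_i)\Big)+O_1(r^{-\epsilon}). \]
\end{lemma}

\begin{proof}
The remainder in Proposition \ref{prop_charges} contributes $O_1(r^{-2\epsilon})$. By scaling,
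\[ Q_\xi(k_\lambda,S)=r^{-2}Q_{(\Phi_\lambda)_*\xi}(k,\Phi_\lambda(S)). \]
With $y$ the position vector, we have $(\Phi_\lambda)_*\partial_t=ru$, $(\Phi_\lambda)_*\partial_i=re_i$ and
\begin{equation}\label{eq_push}
(\Phi_\lambda)_*b_i=r\big(\eta(y,e_i)u-\eta(y,u)e_i\big)+r^2\big(\eta(w,u)e_i-\eta(w,e_i)u\big).
\end{equation}

The linearized Einstein tensor satisfies
\[ \dot G(k)=G+O\big(|k||\partial^2k|+|\partial k|^2\big)=O(|x|^{-3-\epsilon}). \]
Let $\xi$ be a fixed Killing field whose components are homogeneous of degree $d\in\{0,1\}$. By Appendix \ref{appendix_charges}, the charges of two enclosing round spheres differ by the flux of $\dot G(k)(\xi,\cdot)$ between them. We first apply this to the coordinate spheres in $\{t=0\}$. For $d=0$ their charges converge to $m\xi^0$ at the rate $r^{-\epsilon}$, and for $d=1$ they are $O(r^{1-\epsilon})$. Next we join the coordinate sphere of radius $r$ to $\Phi_\lambda(S)$ by a chain of volume $O(r^3)$ on which $|x|$ is comparable to $r$. The flux through it is $O(r^{d-\epsilon})$. The derivatives of the charge in $(w,v,\log r)$ are fluxes through the moving sphere, and they obey the same bound. Hence
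\[ Q_\xi(k,\Phi_\lambda(S))=\begin{cases}m\xi^0+O_1(r^{-\epsilon}),&d=0,\\ O_1(r^{1-\epsilon}),&d=1.\end{cases} \]
The claim follows from \eqref{eq_push}, since $u^0=(1-|v|^2)^{-1/2}$ and $e_i^0=u^0v_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_foliation}]
Consider the last six components of the leading term in Lemma \ref{lemma_large}. They vanish exactly if $v=0$ and $\vec w=0$. At these points their differential in $(v,\vec w)$ is block triangular with diagonal blocks $\pm m\id$. Fix $\vartheta'\in(\vartheta,\Theta)$. By the implicit function theorem, for large $r$ and $|w^0|\leq\vartheta'$ the equations $\smo[k_\lambda]=\sce[k_\lambda]=0$ have a unique solution $(v,\vec w)$ in a fixed neighborhood of zero. It is smooth in $(w^0,r)$ and of size $O_1(r^{-\epsilon})$. Let $\lambda=\lambda(t,r)$ be this solution for $w^0=t/r$, and set
\[ \Sigma_{t,r}:=\Phi_\lambda(\Sigma[k_\lambda]). \]
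This sphere is balanced by Proposition \ref{prop_KW}.

For the first part let $f=f[k_\lambda]$ and define
\[ \Psi(t,r\omega):=\Phi_\lambda\big(f^0(\omega),(1+f^1(\omega))\omega\big). \]
As $v$, $\vec w$ and $f$ are $O_1(r^{-\epsilon})$, the map $\Psi$ obeys the stated estimate on $\{|t|\leq\vartheta'|x|\}$, and it is a local diffeomorphism. Two points of $\{|t|\leq\vartheta|x|\}$ with the same image have distance $O(|x|^{1-\epsilon})$. For large $|x|$ the segment between them lies in the region where $|d\Psi-\id|<1$, so they coincide. Thus $\Psi$ is an embedding.

For the second part, Lemma \ref{lemma_large} gives $\EE[\Sigma_{t,r}]=r\se[k_\lambda]=m+O(r^{-\epsilon})$. Move $(t,r)$ along a segment with $dt/dr=s$, $|s|\leq\vartheta<1$. The velocity of the leaves is $s\partial_t+\omega+O(r^{-\epsilon})$. In a frame close to $(\partial_t,\omega)$ it has the components $q_\pm=\frac12(1\pm s)+O(r^{-\epsilon})>0$. By Corollary \ref{cor_monotone} the energy does not decrease. Letting $r\to\infty$ with $t$ fixed gives $\EE\leq m$.

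For the third part we apply Lemma \ref{lemma_modulation} after mapping the limit sphere to $S$. The condition $\Pi f=f$ is invariant under rotations, so we obtain $\Sigma_j=\Phi_{\lambda_j}(S_{f_j})$ with $\Pi f_j=f_j\to0$, $r_j\to\infty$ and convergent $(w_j,v_j)$. By the uniqueness in Lemma \ref{lemma_IFT}, $f_j=f[k_{\lambda_j}]$. Lemma \ref{lemma_large} shows that $\se[k_{\lambda_j}]>0$, so Proposition \ref{prop_KW} gives $\smo[k_{\lambda_j}]=\sce[k_{\lambda_j}]=0$. Using Lemma \ref{lemma_large} again, we find $v_j\to0$ and $\vec w_j\to0$. The limit sphere is therefore a coordinate sphere, and $|w_j^0|<\vartheta$ for large $j$. Hence $\lambda_j$ is one of the solutions constructed above.
\end{proof}

\section{Concentration of Small Balanced Spheres}\label{section_concentration}

Choose a local orthonormal frame of $N$. Boosting it, we assign to each future unit vector $u\in T_pN$ an orthonormal basis $(e_\mu)$ of $T_pN$ with $e_0=u$. Set
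\[ \Phi_{u,r}(y):=\exp_p(ry^\mu e_\mu),\qquad k_{u,r}:=r^{-2}\Phi_{u,r}^*h-\eta,\qquad\Sigma(u,r):=\Phi_{u,r}(\Sigma[k_{u,r}]). \]
The tensor $k_{u,r}$ extends smoothly to small $r\leq0$ and is $O(r^2)$. So $F[k_{u,r}]$ is smooth in $(u,r)$, and $\Sigma(u,r)$ has the area radius $r+O(r^3)$. All estimates below are locally uniform in $u$.

\begin{definition}\label{def_concentration}
Spheres $\Sigma_j$ \emph{concentrate at $u$} if there are $u_j\to u$ and $r_j\searrow0$ such that $\Phi_{u_j,r_j}^{-1}(\Sigma_j)\to S$ in $C^5$.
\end{definition}

\subsection{Expansions on Small Spheres}

\begin{lemma}\label{lemma_small}
We have $\EE[\Sigma(u,r)]=\frac16G(u,u)r^3+O(r^5)$. The map
\[ \ZZ(u,r):=\big(6r^{-2}\smo[k_{u,r}],\ 30r^{-3}\sce[k_{u,r}]\big) \]
extends smoothly to $r=0$, is even in $r$, and satisfies $\ZZ(u,0)=\ZZ(u)$.
\end{lemma}

\begin{proof}
The Einstein tensor of $\eta+k_{u,r}$ is $\Phi_{u,r}^*G$. Hence
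\[ \dot G(k_{u,r})_{\mu\nu}=r^2G(e_\mu,e_\nu)+r^3y^\lambda(\nabla_{e_\lambda}G)(e_\mu,e_\nu)+O(r^4). \]
We integrate over the unit ball as in \eqref{eq_charge_def} and use Proposition \ref{prop_charges}. Up to errors $O(r^4)$ this gives
\[ \se=\frac{r^2}6G(u,u),\qquad\smo_i=\frac{r^2}6G(u,e_i),\qquad\sce_i=\frac{r^3}{30}(\nabla_{e_i}G)(u,u). \]
It remains to check the parity. The tensor $k_{u,-r}$ is the pull back of $k_{u,r}$ by $y\mapsto-y$. By uniqueness this map takes $\Sigma[k_{u,-r}]$ to $\Sigma[k_{u,r}]$. It exchanges $\rho_+$ and $\rho_-$, and it changes the signs of $\omega_i$ and $X_i$. So $\smo$ is even and $\sce$ is odd in $r$.
\end{proof}

\begin{lemma}\label{lemma_vacuum}
If $G$ vanishes near $p$, then $\EE[\Sigma(u,r)]=\frac1{90}(|\mathbf E|^2+|\mathbf B|^2)r^5+O(r^6)$.
\end{lemma}

\begin{proof}
Now $F[k_{u,r}]=O(r^4)$, so $\rho_\pm-\bar\rho=O(r^4)$ on $\Sigma[k_{u,r}]$ by Proposition \ref{prop_KW}. We apply Lemma \ref{lemma_variation} to the family $r\mapsto\Sigma(u,r)$, for which $rq_\pm\theta_\pm=1+O(r^2)$. Since $\rho_\pm-\bar\rho$ has mean zero, it contributes $O(r^6)$ to \eqref{eq_variation}. Write $k_{u,r}=r^2k_2+O(r^3)$, and let a dot denote the linearization of a quantity on $\Sigma[k]$ in the direction $k_2$. Then
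\begin{equation}\label{eq_dE}
\frac d{dr}\EE[\Sigma(u,r)]=\frac{r^4}{32\pi}\sum_\pm\int_S2|\dot\tau_\pm|^2+|\dot\ch_\pm|^2\dm+O(r^5).
\end{equation}
The tensor $k_2$ is linear in $(\mathbf E,\mathbf B)$, and each of the two parts solves the linearized vacuum equations. We treat them separately. The sign conventions for $\mathbf E$ and $\mathbf B$ play no role. We use the notation of Appendix \ref{appendix_harmonics}.

The electric part is invariant under $t\mapsto-t$. To first order the surface therefore lies in the slice $\{t=0\}$, which is totally geodesic and has the Ricci tensor $\mathbf E$. The Gauss equation gives $\dot\rho_\pm=-\varphi_{\mathbf E}-\frac12\Delta\dot H$. From $\Pi\dot\rho_\pm=0$ and $\dot\sce=0$ we conclude that $\dot H-\frac13\varphi_{\mathbf E}$ is constant. The Codazzi equation gives
\[ \Div\dot\ch_\pm=\tfrac12d\dot H+\mathbf E(\cdot,\omega)=\tfrac23d\varphi_{\mathbf E}. \]
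The divergence is injective on trace free symmetric tensors on $S$. With \eqref{eq_harmonic} we arrive at
\[ \dot\tau_\pm=\tfrac16d\varphi_{\mathbf E},\qquad\dot\ch_\pm=-\tfrac13\mathring\nabla^2\varphi_{\mathbf E}. \]

For the magnetic part the slice is flat to first order, and $\dot K$ is linear in $x$. We have $\dot K_x(x,x)=0$, because the radial lines are geodesics of the space time. By the Codazzi equation the curl of $\dot K$ is $-\mathbf B$. These conditions determine $\dot K$, and
\[ \dot K_x(X,Y)=\tfrac13\big(\langle x\times\mathbf BX,Y\rangle+\langle x\times\mathbf BY,X\rangle\big). \]
Let $J=\omega\times\cdot$ be the rotation of $TS$. On $S$ we find $\dot P=0$ and $\dot\zeta=\frac16J\nabla\varphi_{\mathbf B}$, which is divergence free. So $\dot\rho_\pm=0$ on $S$, the surface is not displaced, and
\[ \dot\tau_\pm=\mp\tfrac16J\nabla\varphi_{\mathbf B},\qquad\dot\ch_\pm=\pm\tfrac13J\mathring\nabla^2\varphi_{\mathbf B}. \]

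The mixed terms cancel in the sum over both signs. By \eqref{eq_harmonic_int} the sum in \eqref{eq_dE} equals
\[ 2\Big(\frac13+\frac43\Big)\int_S\varphi_{\mathbf E}^2+\varphi_{\mathbf B}^2\dm=\frac{16\pi}9\big(|\mathbf E|^2+|\mathbf B|^2\big). \]
We integrate \eqref{eq_dE} from $r=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_small}}
Let balanced spheres $\Sigma_j$ concentrate at $u$. We may assume that the local frame has the time like vector $u$ at $p$. For $\lambda=(z,r,v)$, let $u'$ be the vector at $\Phi_{u_j,r_j}(z)$ which has velocity $v$ in this frame. The maps $\Phi_{u_j,r_j}^{-1}\circ\Phi_{u',rr_j}$ converge smoothly to $\Phi_\lambda$. By Lemmas \ref{lemma_modulation} and \ref{lemma_IFT} we can therefore adjust $u_j\to u$ and $r_j\to0$ such that $\Sigma_j=\Sigma(u_j,r_j)$. The two limits now follow from Lemmas \ref{lemma_small} and \ref{lemma_vacuum} and from \eqref{eq_constraints}.

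Proposition \ref{prop_KW} gives $\smo=0$, hence $G(u,\cdot)=0$ on $u^\perp$. If $G(u,u)>0$, then $\se>0$ for large $j$. In that case $\sce=0$ as well, and $\ZZ(u)=0$ by Lemma \ref{lemma_small}. If $G(u,u)=0$, extend $u$ to a unit field $U$ with $\nabla U=0$ at $p$. The nonnegative function $G(U,U)$ is minimal at $p$, so $(\nabla G)(u,u)=0$. Again $\ZZ(u)=0$.

For the converse, choose a six dimensional manifold of unit vectors through $u$ on which the differential of $\ZZ$ is invertible. The implicit function theorem gives a smooth curve $u(r)$ in it with $u(0)=u$ and $\ZZ(u(r),r)=0$. By Lemma \ref{lemma_small} this curve is even in $r$. The spheres $\Sigma_r:=\Sigma(u(r),r)$ concentrate at $u$, and they are balanced by Proposition \ref{prop_KW}. Since $u'(r)=O(r)$, their velocity in normal coordinates at $p$ is $\omega+O(r)$. Corollary \ref{cor_monotone} shows that $\EE[\Sigma_r]$ is nondecreasing. \qed

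\begin{remark}\
\begin{enumerate}
\item[a)] The transversality condition holds at the center of a static fluid star whose density has a nondegenerate maximum, and it persists under small perturbations of the metric.
\item[b)] Suppose that the rotations by $\pi$ about three orthogonal axes of $u^\perp$ are induced by local isometries. Then $\smo=\sce=0$ by symmetry, and $\Sigma(u,r)$ is balanced for all small $r$. The Kasner and the diagonal Bianchi IX vacuum space times thus provide examples for the second part of Theorem \ref{thm_small}.
\end{enumerate}
\end{remark}

\appendix

\section{Linearized Charges}\label{appendix_charges}

We recall the conserved charges of linearized gravity, see \cite{AD}, in the form needed above. Let $k$ be a symmetric tensor on $\R^{1,3}$, let $\dot G(k)$ be the linearization of the Einstein tensor at $\eta$, and let $\xi$ be a Killing field. For a round sphere $\Sigma$, bounding the flat ball $B$ with future unit normal $u$, set
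\begin{equation}\label{eq_charge_def}
Q_\xi(k,\Sigma):=\frac1{8\pi}\int_B\dot G(k)(\xi,u).
\end{equation}
Choose Lorentz coordinates with $B\subset\{t=0\}$ and write $\xi=a\partial_t+Y$ there. Then $a$ is affine and $Y$ is a Euclidean Killing field. We linearize \eqref{eq_constraints} and integrate by parts. With $k$ standing for the spatial part, we obtain
\begin{equation}\label{eq_charge}
\begin{split}
16\pi Q_\xi(k,\Sigma)&=\int_\Sigma a(\Div k-d\tr k)(\nu)-k(\nabla a,\nu)+\tr k\,\partial_\nu a\dm\\
&\quad+2\int_\Sigma\dot K(Y,\nu)-\tr\dot K\,\langle Y,\nu\rangle\dm .
\end{split}
\end{equation}
So $Q_\xi(k,\Sigma)$ depends only on $k$ near $\Sigma$, and by a cut off it is defined whenever $k$ is given there. For translations, \eqref{eq_charge} is the linearized ADM integral. Under \eqref{eq_AF} its limit on large coordinate spheres gives the ADM energy-momentum.

By the linearized Bianchi identity, $\dot G(k)(\xi,\cdot)$ is divergence free. Hence, if two round spheres bound a three chain in the domain of $k$, their charges differ by $1/8\pi$ times the flux of $\dot G(k)(\xi,\cdot)$ through this chain.

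\section{Quadratic Harmonics on the Sphere}\label{appendix_harmonics}

For a symmetric, trace free $3\times3$ matrix $\mathbf T$ let $\varphi=\varphi_{\mathbf T}:=\mathbf T(\omega,\omega)$ on $S$. Then $d\varphi=2\mathbf T(\cdot,\omega)$ and $\Delta\varphi=-6\varphi$. The trace free Hessian $\mathring\nabla^2\varphi$ is twice the trace free part of $\mathbf T|_{TS}$. Commuting derivatives gives
\begin{equation}\label{eq_harmonic}
\Div\mathring\nabla^2\varphi=d\big(\tfrac12\Delta\varphi+\varphi\big)=-2\,d\varphi .
\end{equation}
The fourth moments of $S$ and integration by parts yield
\begin{equation}\label{eq_harmonic_int}
\int_S\varphi^2\dm=\frac{8\pi}{15}|\mathbf T|^2,\qquad\int_S|\mathring\nabla^2\varphi|^2\dm=2\int_S|d\varphi|^2\dm=12\int_S\varphi^2\dm .
\end{equation}

\end{document}
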